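\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Birationally rigid smooth Fano fourfolds]{Smooth Fano Fourfolds which are Birationally Rigid but not Superrigid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth complex Fano fourfolds with Picard number one which are birationally rigid and have infinitely many birational automorphisms. They are double covers of an intersection of two quadrics in $\PP^6$, chosen so that one or two planes split in the cover. We determine all the maximal centers and describe the birational automorphism group by generators and relations. When two planes split, this group contains a non-abelian free group. To our knowledge, these are the first smooth birationally rigid Fano varieties of dimension greater than three which are not superrigid.
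\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the difference between two bounds in a conjecture of Pukhlikov \cite{Pu04}. The conjecture predicts that a smooth Fano variety whose Picard group is generated by the canonical class is birationally rigid in dimension at least four, and superrigid in dimension at least five. In this generality it was disproved by Castravet \cite{Ca07}, but it has been confirmed for many weighted complete intersections. The two bounds leave room for a smooth fourfold which is rigid without being superrigid. We show that such fourfolds exist.

A smooth Fano variety $X$ with Picard number one is \textit{birationally rigid} if every Mori fiber space birational to $X$ is isomorphic to $X$. It is \textit{superrigid} if in addition $\Bir(X)=\Aut(X)$. In dimension three the two notions differ. The smooth quartic is superrigid \cite{IM71}, while the double quadric \cite{Is79} and the general intersection of a quadric and a cubic \cite{IP96} are rigid and have infinitely many birational involutions.

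In higher dimensions, rigidity has been proved for the quintic fourfold \cite{Pu87}, for double spaces and double quadrics \cite{Pu88}, for all smooth hypersurfaces of index one \cite{dF13}, and for large classes of complete intersections and double covers \cite{Pu01,Pu03,Ch03,Ch06,Zh20}. All of these varieties are superrigid. The rigid and non-superrigid examples of dimension at least four that we know of, such as those in \cite{Pu02}, are singular.

Our result is as follows.

\begin{theorem}\label{main}
Let $Y\subset\PP^6$ be a smooth complete intersection of two quadrics over $\CC$. Let $k\in\{0,1,2\}$ and let $\Pi_1,\dots,\Pi_k\subset Y$ be pairwise disjoint planes. Let $g$ be a quadratic form which cuts a smooth conic on each $\Pi_i$, and let $u$ be a general quartic form vanishing on each $\Pi_i$. Then the double cover
$$X=\{y^2=g^2+u\}\longrightarrow Y$$
is a smooth Fano fourfold with $\Pic(X)=\ZZ K_X$. It is birationally rigid, and
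$$\Bir(X)\cong\bigl(\underbrace{\ZZ/2*\cdots*\ZZ/2}_{2k}\bigr)\rtimes\Aut(X).$$
\end{theorem}

\begin{remark}
Every $Y$ contains a pair of disjoint planes (Lemma \ref{Yfacts}), so all three values of $k$ occur. For $k=0$ the fourfold is superrigid. For $k=1$ and $k=2$ it is not, and $\Bir(X)$ is infinite. For $k=2$ the group $\Bir(X)$ contains a non-abelian free group, and elements with exponential growth of degrees (Remark \ref{growth}). Rigidity and the description of $\Bir(X)$ hold under the explicit assumptions listed below. We make no claim about the remaining smooth members of the family.
\end{remark}

\subsection{Notations and Assumptions}
Write
$$Y=\Bigl\{\sum x_j^2=\sum\lambda_jx_j^2=0\Bigr\}\subset\PP^6$$
with $\lambda_0,\dots,\lambda_6$ distinct, and let $h$ be the hyperplane class. Let $f$ be a quartic form, let $D=Y\cap\{f=0\}$, and let $\pi:X\to Y$ be the double cover $y^2=f$. Put $H=\pi^*h$. Degrees on $X$ are taken with respect to $H$. The symbols $T_pY$ and $T_pD$ denote embedded projective tangent spaces. In Sections \ref{surfaces} and \ref{points} we assume the following.

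\begin{enumerate}
\item[i)] The branch divisor $D$ is smooth.
\item[ii)] The planes $\Pi_1,\dots,\Pi_k\subset Y$ are pairwise disjoint, and $f|_{\Pi_i}$ is the square of the equation of a smooth conic.
\item[iii)] The divisor $D$ contains no line.
\item[iv)] Let $K\subset Y$ be an irreducible surface other than the $\Pi_i$. If $\deg K\le3$, or if $K=Y\cap T_pY$ for some $p$, then $\pi^{-1}(K)$ is irreducible and has degree two over $K$.
\item[v)] For $p\in D$, no irreducible component of $Y\cap T_pY$ other than the $\Pi_i$ lies in $T_pD$.
\end{enumerate}

By (i), $X$ is a smooth complete intersection of type $(2,2,4)$ in $\PP(1^7,2)$. We have $-K_X=H$ and $H^4=8$, and $\Pic(X)=\ZZ H$ by the Lefschetz theorem. By (ii), $\pi^{-1}(\Pi_i)=S_i\cup S_i'$, where $S_i$ and $S_i'$ map isomorphically to $\Pi_i$ and meet along a conic. We call these $2k$ surfaces the \textit{planes} of $X$, and we say that $S_i$ and $S_i'$ are \textit{conjugate}.

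Throughout, $\MM\subset|nH|$ is a mobile linear system, that is, a system of positive dimension without fixed components. For general members $M_1,M_2\in\MM$ we put
$$Z=\frac1{n^2}\,M_1\cdot M_2 .$$
This is an effective $2$-cycle with rational coefficients, of class $H^2$ and degree $8$. A \textit{maximal center} of $\MM$ is the center on $X$ of an exceptional divisorial valuation $v$ with $v(\MM)>n\,a(v)$, where $a(v)$ is the discrepancy. Since $\pi$ is finite, the multiplicity of an effective cycle on $X$ at a point never exceeds its degree.

Let $\sigma_j$ be the involution of $Y$ which changes the sign of $x_j$. Forgetting $x_j$ gives the quotient map $\rho_j:Y\to Q_j$, a double cover of a smooth quadric $Q_j\subset\PP^5$. The cones over the seven $Q_j$ are the singular quadrics containing $Y$.

\subsection{History}
We use the method of maximal singularities of Iskovskikh and Manin \cite{IM71}. It rests on the Noether--Fano inequality, for which see \cite[Theorem 4.2]{Co95} and \cite[Chapter 2]{Pu13}.

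\begin{theorem}\label{NF}
Let $\varphi:X\dashrightarrow X'$ be a birational map to a Mori fiber space, and let $\MM$ be the strict transform of a complete very ample linear system on $X'$. If $\MM$ has no maximal center, then $\varphi$ is an isomorphism.
\end{theorem}

For centers of small dimension we need Pukhlikov's technique of counting multiplicities. Let $v$ be a divisorial valuation whose center on $X$ has codimension at least three. Let
$$X_r\to\dots\to X_1\to X_0=X$$
be the sequence in which $X_i\to X_{i-1}$ blows up the center $B_{i-1}$ of $v$. Here $E_i$ denotes the exceptional prime divisor dominating $B_{i-1}$, and the sequence ends when $v$ is the order of vanishing along $E_r$. A superscript $i$ denotes the strict transform on $X_i$. Write $i\to j$ if $i>j$ and $B_{i-1}\subset E_j^{i-1}$. Put $p_r=1$ and $p_j=\sum_{i\to j}p_i$ for $j<r$, so that $p_1\ge\dots\ge p_r$.

\begin{theorem}[{\cite{Pu00}, \cite[Chapter 2]{Pu13}}]\label{counting}
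Let $\nu_i=\frac1n\mult_{B_{i-1}}\MM^{i-1}$, and let $L$ be the largest index for which $B_{L-1}$ has codimension at least three. Then
$$\tfrac1n v(\MM)=\sum_{i=1}^r p_i\nu_i,\qquad a(v)=\sum_{i=1}^r p_i(\operatorname{codim}B_{i-1}-1),$$
$$\sum_{i=1}^L p_i\mult_{B_{i-1}}Z^{i-1}\ \ge\ \sum_{i=1}^r p_i\nu_i^2 .$$
The multiplicities of the strict transforms of an effective cycle along the successive centers do not increase.
\end{theorem}

Several other ideas below are taken from earlier work. Our involutions are reflections in the fibers of an elliptic fibration, like those of Iskovskikh on the double quadric threefold \cite{Is79}. The use of tangent hyperplane sections to bound multiplicities is due to Pukhlikov \cite{Pu13}, and the restriction to a test surface follows \cite{CPR00}. The fourfolds in \cite{Ch03} also have degree $8$, but are assumed to contain no plane. Our main task is to exclude curves and points lying on a plane which is itself a possible maximal center. For this we use nef classes pulled back from the quadrics $Q_j$, and we count multiplicities a second time in one dimension less.

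The geometry of $Y$ is classical; see \cite{Re72}, and \cite{AC17} for its cones of cycles. We collect what we need.

\begin{lemma}\label{Yfacts}
The following statements hold.
\begin{enumerate}
\item Every $\PP^4$ meets $Y$ in a surface of degree $4$. The surface $Y\cap T_pY$ is the union of the lines of $Y$ through $p$.
\item A surface of degree two in $Y$ which spans a $\PP^3$ is the preimage of a plane under $\rho_j$ for exactly one $j$.
\item The lines of $Y$ form a family of dimension $4$. Each of them lies in at most two planes of $Y$.
\item There are finitely many planes in $Y$, and some two of them are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\Pic(Y)=\ZZ h$, no divisor of $Y$ lies in a $\PP^4$. The quadrics containing $Y$ restrict to $T_pY$ as cones with vertex $p$.

(2) Exactly one quadric of the pencil contains the $\PP^3$. This quadric must be singular, with its vertex in the $\PP^3$.

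(3) The normal bundle of a line is a subbundle of $\OO(1)^5$ of rank $3$ and degree $1$. Its splitting type is therefore $(1,0,0)$ or $(1,1,-1)$, which gives the dimension. Each plane through the line defines a subbundle $\OO(1)$. So all such planes lie in one $\PP^3$, and hence in one quadric surface.

(4) There are $64$ planes \cite{Re72}. Choose $c_j$ with $c_j^{-2}=\prod_{i\ne j}(\lambda_j-\lambda_i)$. Then $\sum c_j^2\lambda_j^e=0$ for $0\le e\le5$, so the points $(c_jP(\lambda_j))_j$ with $\deg P\le2$ form a plane $\Pi\subset Y$. Put $\sigma=\sigma_0\sigma_1\sigma_2$. If $\Pi\cap\sigma\Pi$ were nonempty, it would contain a fixed point of $\sigma$. Such a point has at least three vanishing coordinates, which is impossible on $\Pi$.
\end{proof}

\section{Surface Case}\label{surfaces}

In this section we show that the only surfaces which occur as maximal centers are the planes of $X$, and we attach an involution to each plane. A surface $R$ is a maximal center if and only if $\mult_R\MM>n$.

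\subsection{Equations and Bounds}

\begin{lemma}\label{norm}
Let $M\in\MM$ be general. Then $\mult_K\pi_*M\le2n$ for every irreducible surface $K\subset Y$. Moreover, if $S$ and $\widetilde S$ are distinct planes of $X$, then
$$\mult_S\MM+\mult_{\widetilde S}\MM\le2n.$$
\end{lemma}

\begin{proof}
The divisor $\pi_*M$ has class $2nh$. For general $p\in Y$, the space $T_pY\cong\PP^4$ meets $K$, so some line of $Y$ through $p$ meets $K$. This line is not contained in $\pi_*M$, and the first claim follows. Since
$$\mult_{\Pi_i}\pi_*M=\mult_{S_i}\MM+\mult_{S_i'}\MM,$$
we also get the second claim for conjugate planes.

Two disjoint planes $\Pi_i,\Pi_j$ span a hyperplane. As $\MM$ is mobile, $\pi_*M$ does not contain the corresponding section of $Y$. A general point of this section lies on a line meeting both planes. The line contains three points of $Y$, so it lies in $Y$. Intersecting it with $\pi_*M$ gives the remaining case.
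\end{proof}

Each $Q_j$ has two families of planes. Two planes of the same family have intersection number $1$, and two planes of opposite families have intersection number $0$. Pulling back by the finite flat morphism $\rho_j\pi$ of degree $4$, we obtain two classes on $X$ whose sum is $H^2$.

\begin{lemma}\label{nef}
Fix a family of planes on $Q_j$ and let $N$ be the corresponding class on $X$. Then $N\cdot Z=4$, and $N\cdot R\ge0$ for every irreducible surface $R\subset X$. If $\rho_j\pi(R)$ is not a plane of the opposite family, then
$$N\cdot R\ge\mult_CR$$
for every irreducible curve $C\subset R$.
\end{lemma}

\begin{proof}
We have $N\cdot Z=N\cdot H^2=4$, and $N\cdot R\ge0$ because $Q_j$ is homogeneous.

Identify $Q_j$ with the Grassmannian of lines in $\PP^3$, so that the chosen family consists of the planes $\alpha_z$ of lines through a point $z\in\PP^3$. Put $\overline R=\rho_j\pi(R)$. The universal line over $\overline R$ is an irreducible threefold, and its fiber over $z$ is $\overline R\cap\alpha_z$. Suppose that this fiber is infinite for all $z$ in some surface. Then that surface contains all the lines of $\overline R$. A surface with a two-dimensional family of lines is a plane, so $\overline R$ is a plane of the opposite family.

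Otherwise, the fiber is infinite only for $z$ in a set of dimension at most one. The points $z$ for which $\alpha_z$ meets the curve $\rho_j\pi(C)$ form a surface. For a general such $z$, the preimage of $\alpha_z$ in $X$ meets $R$ in a finite set which contains a point of $C$. The local intersection number there is at least $\mult_CR$.
\end{proof}

\subsection{Elimination of Cases}

\begin{proposition}\label{nosurface}
If an irreducible surface $R\subset X$ satisfies $\mult_R\MM>n$, then $R$ is a plane of $X$.
\end{proposition}

\begin{proof}
Suppose that $R$ is not a plane. Put $K=\pi(R)$ and $d=\deg K$. The coefficient of $R$ in $Z$ is greater than $1$. By Lemma \ref{nef}, $N\cdot R\le3$ for each of the fourteen classes $N$, and so $\deg R\le6$.

By the Lefschetz theorem, every surface in the smooth threefold $D$ has degree divisible by $16$. Thus $K\not\subset D$. If $R\to K$ had degree two, we would have $\mult_K\pi_*M>2n$, contradicting Lemma \ref{norm}. Hence $R\to K$ is birational and $\pi^{-1}(K)$ has two components. Assumption (iv) gives $4\le d\le6$.

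Suppose that $d=6$. Then $N\cdot R=3$ for all fourteen classes, so in cohomology
$$[K]+[\sigma_jK]=\rho_j^*\rho_{j*}[K]=3h^2$$
for every $j$. Thus each $\sigma_j$ changes the sign of $2[K]-3h^2$. The product of the seven $\sigma_j$ is the identity of $Y$, so $2[K]=3h^2$. Intersecting with a plane of $Y$ gives a contradiction modulo $2$. Therefore $d=4$ or $d=5$.

Let $V\subset\PP^5$ be a general hyperplane section of $Y$, and let $\overline C=K\cap V$. This is an integral curve of degree $d$, and we write $p_a$ for its arithmetic genus. Since $\Pic(V)=\ZZ h$, every $\PP^3$ in $\PP^5$ meets $V$ in a curve of degree $4$. Together with Castelnuovo's bound, this leaves the four cases of Table \ref{tb:surfaces}. In each of them the ideal sheaf of $\overline C$ in $V$ is generated by forms of the degree $e$ given in the table. This is clear in Cases 1 and 2. In Case 3, the ideal of a linearly normal integral curve of degree at least $2p_a+2$ is generated by quadrics \cite{Fu77}. In Case 4, a nondegenerate integral curve of degree $d$ in $\PP^s$ is $(d-s+2)$-regular \cite{GLP83}.

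The curve $\overline C$ has at most one singular point, which is a node or a cusp. If there is one, then the one-dimensional part of the singular locus of $K$ is a line. By (iii), the singular point of $\overline C$ is then not on $D$.

Let $\overline T\in|\OO_V(e)|$ be a general surface containing $\overline C$. It is smooth off $\overline C$ by Bertini's theorem. It is smooth along the smooth locus of $\overline C$, because the twisted conormal bundle has rank two and is globally generated. It is smooth at a singular point of $\overline C$, because the embedding dimension there is two. At each of the finitely many points of $\overline C\cap D$, the tangent plane of $\overline T$ is a general plane through the tangent line of $\overline C$, so $\overline T$ is transverse to $D$ there. Applying Bertini's theorem once more, on $\pi^{-1}(V)$, we see that $T=\pi^{-1}(\overline T)$ is smooth.

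On $T$ we have $\pi^*\overline C=C+C'$ with $C\subset R$. Near a point of $\overline C\cap D$ we can write $f|_{\overline C}=t^2$, and the two curves are $y=\pm t$. Since $D\cdot\overline C=4d$, this gives $C\cdot C'\ge2d$. By the projection formula and adjunction,
$$C^2=C'^2=\overline C^2-C\cdot C',\qquad \overline C^2=2p_a-2-(e-2)d.$$
No curve other than $C$ and $C'$ lies in both $T$ and the base locus of $\MM$. So there are numbers $\nu>1$ and $\nu'\ge0$ such that
$$\Lambda=H|_T-\nu C-\nu'C'$$
is nef.

In Case 1 we have $H|_T=C+C'$, so $\Lambda=(1-\nu)C+(1-\nu')C'$. From $\Lambda\cdot H\ge0$ we get $\nu'<1$. As $C'^2\le-4$, it follows that $\Lambda\cdot C'<0$, a contradiction.

In the other cases put $c=2d-\overline C^2=ed+2-2p_a$. Then
\begin{equation}\label{testsurface}
\begin{aligned}
\Lambda^2&=8e-2d(\nu+\nu')+\overline C^2(\nu^2+\nu'^2)-(C\cdot C')(\nu-\nu')^2\\
&\le 8e-2d(\nu+\nu')-c(\nu^2+\nu'^2)+4d\nu\nu'\\
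&\le 8e-2d\nu-c\nu^2+\frac{d^2(2\nu-1)^2}{c},
\end{aligned}
\end{equation}
where the last line is the maximum over $\nu'$. The resulting polynomials are listed in Table \ref{tb:surfaces}. Each is negative for $\nu\ge1$, which contradicts the nefness of $\Lambda$.
\end{proof}

\subsection{Geometric Realization of Cases}

\begin{proposition}\label{involution}
Let $S$ be a plane of $X$ and $S'$ its conjugate. There is a birational involution $\tau_S$ of $X$, canonically attached to $S$, with the following property. Suppose that $\MM\subset|nH|$ has multiplicities $\mu$ and $\mu'$ along $S$ and $S'$, and put $a=n-\mu$. Then the corresponding numbers for the strict transform of $\MM$ under $\tau_S$ are
\begin{equation}\label{action}
n^*=n+14a,\qquad \mu^*=n^*+a,\qquad \mu'^*=\mu'+12a.
\end{equation}
\end{proposition}

\begin{proof}
Put $\Pi=\pi(S)$. Let $W\to X$ be the blowup of $S$, followed by the blowup of the strict transform of $S'$. Let $E$ and $E'$ be the exceptional divisors.

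Write $f=g^2+u$ with $u$ vanishing on $\Pi$. Near a point of the conic, assumption (i) lets us write the ideal of $\Pi$ in $Y$ as $(u,w)$. The functions $y_1=y-g$, $y_2=y+g$ and $w$ are then part of a system of local coordinates on $X$. The two planes have ideals $(y_1,w)$ and $(y_2,w)$, and the ideal of $\Pi$ pulls back to $(y_1y_2,w)$. It follows that $W$ is smooth and that the ideal of $\Pi$ pulls back to $\OO_W(-E-E')$. Hence projection from $\Pi$ gives a morphism $q:W\to\PP^3$ with
$$A:=q^*\OO(1)=H-E-E'=-K_W.$$

A general $\PP^3$ through $\Pi$ meets $Y$ in $\Pi$ and a residual line. The corresponding fiber of $q$ is a smooth double cover of this line with trivial canonical class, so it is a curve of genus one. The divisor $E+E'$ has degree two on it. By symmetry, $E$ and $E'$ define rational points $s$ and $s'$ of the generic fiber. We define $\tau_S$ on the generic fiber by
$$z\longmapsto 2s'-z.$$
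Since $W$ is smooth and $K_W$ is trivial over $\PP^3$, the map $\tau_S$ is an isomorphism of $W$ in codimension one \cite[Theorem 3.52]{KM98}. So it acts on $\Pic(W)=\ZZ A\oplus\ZZ E\oplus\ZZ E'$, and it fixes $A$ and $E'$.

Let $\Sigma$ be the preimage under $q$ of a general line, and let $F=A|_\Sigma$ be the class of a fiber. Then $\Sigma$ is a smooth elliptic surface with $K_\Sigma=F$, so every section has self-intersection $-3$. By Bertini's theorem, the prime divisors $E$, $E'$ and $\tau_S^*E$ restrict to sections. We denote the first two again by $s$ and $s'$. The image of $\Sigma$ in $X$ is residual to $S+S'$ in an intersection of two members of $|H|$. Therefore
$$6=(H|_\Sigma)^2=(F+s+s')^2=4-6+2\,s\cdot s',$$
and $s\cdot s'=4$.

In characteristic zero a nonzero torsion section is disjoint from the zero section \cite[VII.3]{Mi89}. So $s-s'$ is not torsion, and the kernel of the restriction of $\Pic(W)$ to the generic fiber is $\ZZ A$. Thus $\tau_S^*E=2E'-E+bA$ for some integer $b$. The equation
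$$-3=(2s'-s+bF)^2=-31+2b$$
gives $b=14$.

The strict transform of $\MM$ on $W$ has class $nA+aE+a'E'$, where $a'=n-\mu'$. Its image under $\tau_S$ has class
$$(n+14a)A-aE+(a'+2a)E',$$
which is (\ref{action}).
\end{proof}

In particular, the strict transform of $|H|$ has degree $15$ and multiplicity $16$ along $S$. So every plane of $X$ does occur as a maximal center.

\section{Curve and Point Cases}\label{points}

We now show that no mobile linear system on $X$ has a maximal center of dimension zero or one. No condition is placed on the multiplicities of $\MM$ along the planes.

\subsection{Equations and Bounds}

\begin{lemma}\label{half}
Let $R\subset X$ be an irreducible surface which is not a plane. Then $\mult_xR\le\frac12\deg R$ for every $x\in R$.
\end{lemma}

\begin{proof}
Put $p=\pi(x)$ and $K=\pi(R)$. If $K\not\subset T_pY$, take a hyperplane containing $T_pY$ but not $K$. Its pullback to $X$ is singular at $x$. So it cuts on $R$ a $1$-cycle of degree $\deg R$ whose multiplicity at $x$ is at least $2\mult_xR$. This proves the bound.

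Otherwise $K$ is a component of $Y\cap T_pY$, hence a cone with vertex $p$, of some degree $d\le4$. By (iv), $R=\pi^{-1}(K)$ and $\deg R=2d$. If $p\notin D$, then $\pi$ is \'etale at $x$ and $\mult_xR=d$. If $p\in D$, a general hyperplane $\{l=0\}$ through $p$ cuts $K$ in $d$ general rulings. By (v), $f$ has a simple zero at $p$ on each of them. Hence the local intersection number of $R$ with $\{l=0\}$ and $\{y=0\}$ at $x$ equals $d$, and $\mult_xR\le d$.
\end{proof}

Let $S$ be a plane of $X$, with conjugate $S'$ and image $\Pi$. For each $j$, the image $\rho_j(\Pi)$ is a plane of $Q_j$. We write $N_j$ for the class on $X$ defined by its family. Then $N_j\cdot S=N_j\cdot S'=1$. If $m$ and $m'$ are the coefficients of $S$ and $S'$ in $Z$, Lemma \ref{nef} gives
\begin{equation}\label{mbound}
m+m'\le4.
\end{equation}

\begin{lemma}\label{curvebound}
For every irreducible curve $C\subset X$ we have $\mult_CZ\le4$.
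\end{lemma}

\begin{proof}
If $C$ lies in no plane of $X$, apply Lemma \ref{half} at a general point of $C$. So assume $C\subset S$. Call an irreducible surface $R\supset C$ \textit{$j$-special} if $\rho_j\pi(R)$ is a plane of the family opposite to that of $\rho_j(\Pi)$.

Let $R$ be $j$-special. Then $K=\pi(R)$ is a plane or an irreducible quadric, and it lies in a $\PP^3$ which does not contain $\Pi$. Hence $\ell=\pi(C)$ is a line. The surface $K$ meets $\Pi$ and differs from it, so it is none of the $\Pi_i$. By (iv), $R\to K$ has degree two, and thus $N_i\cdot R$ is even for every $i$. By (iii), $\pi$ is \'etale at a general point of $C$. Since $K$ is smooth at a general point of $\ell$, we get $\mult_CR=1$.

We claim that there are indices $i\ne j$ such that no surface is both $i$-special and $j$-special. We may assume that $\ell=\pi(C)$ is a line. By Lemma \ref{Yfacts}(2), a surface lying over an irreducible quadric is special for at most one index. By Lemma \ref{Yfacts}(3), at most one plane $\Pi^*\ne\Pi$ of $Y$ contains $\ell$. If $\Pi^*$ exists, then Lemma \ref{Yfacts}(2) applied to $\Pi\cup\Pi^*$ gives an index $j$ with $\rho_j(\Pi^*)=\rho_j(\Pi)$, and $\pi^{-1}(\Pi^*)$ is not $j$-special. We take this $j$, or any $j$ if $\Pi^*$ does not exist, and any $i\ne j$. This proves the claim.

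With this choice, every irreducible surface $R\subset X$ satisfies
$$2\mult_CR\le(N_i+N_j)\cdot R.$$
If $R$ is special for neither index, this is Lemma \ref{nef}. If it is special for one of them, then $\mult_CR=1$, while its intersection number with the other class is positive and even. Summing over the components of $Z$ gives $2\mult_CZ\le8$.
\end{proof}

We return to the notation of Theorem \ref{counting}. Let $J$ be the number of centers which are points. Thus $B_0,\dots,B_{J-1}$ are points and $B_J,\dots,B_{L-1}$ are curves. The next lemma adapts Pukhlikov's argument to the intersection of a $2$-cycle with a divisor.

\begin{lemma}\label{second}
Assume $0<J<L$. Let $Z_0$ be an effective $2$-cycle on $X$, and let $G\in|H|$ contain no component of $Z_0$. Put $z_i=\mult_{B_{i-1}}Z_0^{i-1}$ and $g_i=\mult_{B_{i-1}}G^{i-1}$. Then
$$\sum_{i=1}^Lp_iz_ig_i\le\deg Z_0\cdot\sum_{i=1}^Jp_i.$$
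\end{lemma}

\begin{proof}
For $i\le J$, the cycle $Z_0^i\cdot G^i$ is the sum of the strict transform of $Z_0^{i-1}\cdot G^{i-1}$ and an effective $1$-cycle $\Gamma_i$ in $E_i\cong\PP^3$. Let $d_i$ be the degree of $\Gamma_i$. Intersecting with $E_i$ gives
$$z_ig_i+d_i=\mult_{B_{i-1}}(Z_0^{i-1}\cdot G^{i-1}).$$
The cycle on the right is the sum of the strict transforms of $Z_0\cdot G$ and of the $\Gamma_j$ with $j<i$. The first has multiplicity at most $\deg Z_0$. The strict transform of $\Gamma_j$ has multiplicity at most $d_j$, and it misses $B_{i-1}$ unless $i\to j$. Therefore
$$z_ig_i+d_i\le\deg Z_0+\sum_{j:\,i\to j}d_j.$$
Multiply by $p_i$ and sum over $i\le J$. For $j<J$, the coefficient of $d_j$ on the right is at most $p_j$, and $d_J$ does not occur there. We obtain
$$\sum_{i=1}^Jp_iz_ig_i+p_Jd_J\le\deg Z_0\cdot\sum_{i=1}^Jp_i.$$

The curve $B_J$ lies in $E_J$, so $d_J$ is at least the coefficient of $B_J$ in $Z_0^J\cdot G^J$. Localize at the generic point of $B_J$. This coefficient becomes the intersection number of a $1$-cycle and a divisor on a regular local scheme of dimension three, and $B_J,\dots,B_{L-1}$ become successive infinitely near closed points. Each blowup lowers the intersection number by at least the product of the multiplicities. Hence $d_J\ge\sum_{i=J+1}^Lz_ig_i$. Since $p_J\ge p_i$ for $i>J$, the lemma follows.
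\end{proof}

\subsection{Elimination of Cases}

\begin{proposition}\label{nopoint}
No curve and no point is a maximal center of $\MM$.
\end{proposition}

\begin{proof}
Suppose that $v(\MM)>n\,a(v)$ and that the center $B_0$ of $v$ has dimension at most one. For $e=0,1,2$, let $\Sigma_e$ be the sum of the $p_i$ with $\dim B_{i-1}=e$. Put $m_i=\mult_{B_{i-1}}Z^{i-1}$. Theorem \ref{counting} and the Cauchy--Schwarz inequality give
\begin{equation}\label{lower}
\sum_{i=1}^Lp_im_i>\frac{(3\Sigma_0+2\Sigma_1+\Sigma_2)^2}{\Sigma_0+\Sigma_1+\Sigma_2}\ge8\Sigma_0+4\Sigma_1 .
\end{equation}
The last step is $(\alpha+\beta)^2\ge4\alpha\beta$ with $\alpha=\Sigma_0+\Sigma_1+\Sigma_2$ and $\beta=2\Sigma_0+\Sigma_1$. We contradict (\ref{lower}) in each possible case.

\textit{Case 1: $B_0$ is a curve, or a point lying on no plane.} Then $m_1\le4$ by Lemma \ref{curvebound} or Lemma \ref{half}. So $m_i\le4$ for all $i$, contradicting (\ref{lower}).

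In the remaining cases $B_0$ is a point of a plane $S$. Write
$$Z=mS+m'S'+Z_0,$$
where $Z_0$ contains neither $S$ nor $S'$, and put $z_i=\mult_{B_{i-1}}Z_0^{i-1}$. No other plane passes through $B_0$, so Lemma \ref{half} gives $z_i\le z_1\le4$. Let $t\le L$ be the largest index such that $B_{t-1}$ lies in the strict transform of $S\cup S'$. The planes are smooth, so
$$m_i\le m+m'+z_i\quad(i\le t),\qquad m_i=z_i\le4\quad(t<i\le L).$$

\textit{Case 2: $t\le J$.} We have $m_i\le\deg Z=8$ for $i\le J$, and $m_i\le4$ for $J<i\le L$. This contradicts (\ref{lower}).

\textit{Case 3: $t>J$.} Let $G$ be the pullback of a general hyperplane through $\pi(S)$. It contains $S\cup S'$ and no component of $Z_0$. Hence $g_i\ge1$ for $i\le t$, and Lemma \ref{second} gives
$$\sum_{i=1}^tp_iz_i\le(8-m-m')\Sigma_0.$$
Combining this with (\ref{mbound}), we find
\begin{align*}
\sum_{i=1}^Lp_im_i&\le(m+m')\Sigma_0+(8-m-m')\Sigma_0+(m+m')\sum_{i=J+1}^tp_i+4\sum_{i=t+1}^Lp_i\\
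&\le8\Sigma_0+4\Sigma_1,
\end{align*}
which again contradicts (\ref{lower}).
\end{proof}

\section{The Cases $k=0,1,2$}

\subsection{Existence of Cases}

\begin{proposition}\label{existence}
In the situation of Theorem \ref{main}, the quartic $f=g^2+u$ satisfies assumptions {\rm(i)--(v)}.
\end{proposition}

\begin{proof}
Let $\mathcal R=\CC[x_0,\dots,x_6]$, and let $I$ be the ideal of $P=\bigcup\Pi_i$, with $I=\mathcal R$ if $k=0$. Since $k\le2$ and the planes are disjoint, $I$ is generated in degree at most two, and the restriction map
$$\mathcal R_e\longrightarrow\bigoplus_iH^0(\Pi_i,\OO(e))$$
is surjective for $e\ge1$. Let $\Theta=P\cap\{g=0\}$ be the union of the conics. At a point of $\Theta$ we have $df=du$, and as $u$ varies in $I_4$ this is an arbitrary covector vanishing on the tangent plane of $P$. Assumption (ii) is clear, and we check the others in turn.

(i) By Bertini's theorem, $D$ is smooth off $\Theta$. Along $\Theta$, the differential $du$ is a general section of the twisted conormal bundle of $P$ in $Y$. This bundle has rank two and is generated by $I_4$, so $du$ has no zero on the curve $\Theta$.

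(iii) No line of $P$ lies in $D$. Let $\ell\subset Y$ be a line meeting $P$ in $e\le2$ points. It can lie in $D$ only if these points belong to $\Theta$. The quadrics in $I_2$ cut out these points on $\ell$, so $I_4$ restricts onto the space of quartics on $\ell$ which vanish at them. Thus $\ell\subset D$ imposes $5-e$ conditions on $u$. By Lemma \ref{Yfacts}, the lines in question depend on $4$ parameters if $e=0$, and on at most $2$ if $e\ge1$. So a general $D$ contains none of them.

(iv) The surface $K$ is a plane, an irreducible quadric, a cubic, or a quartic cone $Y\cap T_pY$. By Lemma \ref{Yfacts}, there are finitely many planes, and the quadrics depend on $3$ parameters. A cubic spans a $\PP^4$ and is residual in $Y\cap\PP^4$ to a plane. So the cubics depend on at most $4$ parameters, as do the quartic cones.

In each case the ideal $I_K$ is generated in degree at most two. By the surjectivity above, the image of $I_4$ in $(\mathcal R/I_K)_4$ has codimension
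$$\sum_i\dim\bigl(\mathcal R/(I_{\Pi_i}+I_K)\bigr)_4 .$$
Each summand is at most $9$, since some quadric containing $K$ does not vanish on $\Pi_i$. It is at most $5$ if the span of $K$ does not contain $\Pi_i$, which is the case for planes and quadrics. It is at most $1$ if the span meets $\Pi_i$ in at most a point. A plane cannot meet two disjoint planes in lines. So the codimension is at most $6$ for planes, $10$ for quadrics, and $18$ otherwise.

If (iv) fails for $K$, then $f|_K$ is the square of a section of $\OO(2)$ on the normalization $K^\nu$. For a plane, a quadric or a cubic, $K$ is normal and $h^0(\OO_K(2))$ is $6$, $9$ or $12$. For the cone over an integral quartic curve, $h^0(K^\nu,\OO(2))\le1+5+9=15$. These numbers are collected in Table \ref{tb:splitting}. In every row, the number of conditions imposed on $u$ exceeds the number of parameters for $K$. This proves (iv).

(v) A component $K$ of $Y\cap T_pY$ contained in $T_pD\cong\PP^3$ is a plane, or an irreducible quadric cone with vertex $p$.

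Let $K$ be one of the finitely many planes other than the $\Pi_i$. The curve $D\cap K$ is smooth off the finite set $K\cap\Theta$ by Bertini's theorem. It is smooth at the points of this set because $du|_K\ne0$ there. So $K$ is nowhere tangent to $D$.

Now let $K$ be a quadric cone with vertex $p$. If $p\notin P$, the requirements $p\in D$ and $K\subset T_pD$ impose $4$ conditions on $u$, while $K$ depends on at most $3$ parameters. If $p\in P\cap D$, then $p\in\Theta$. There are at most two cones for each $p$, so $K$ depends on at most one parameter. The span of $K$ meets the plane $\Pi_i$ through $p$ in at most a line, so $K\subset T_pD$ imposes at least $2$ conditions. This proves (v).
\end{proof}

\subsection{Birational Automorphisms}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{existence}, assumptions (i)--(v) hold. Let $\mathcal G\subset\Bir(X)$ be the subgroup generated by the $2k$ involutions $\tau_S$.

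Let $\varphi:X\dashrightarrow X'$ be a birational map to a Mori fiber space, and let $\MM\subset|nH|$ be as in Theorem \ref{NF}. If $\varphi$ is not an isomorphism, then $\MM$ has a maximal center. By Propositions \ref{nosurface} and \ref{nopoint}, this center is a plane $S$, and $\mult_S\MM>n$. By (\ref{action}), replacing $\varphi$ by $\varphi\circ\tau_S$ lowers the positive integer $n$. After finitely many steps we find $w\in\mathcal G$ such that $\varphi\circ w$ is an isomorphism. Thus $X$ is birationally rigid, and $\Bir(X)=\Aut(X)\cdot\mathcal G$.

An automorphism of $X$ preserves $|H|$, so it commutes with the covering involution. By (iv), the planes are the only surfaces of degree one on $X$. Hence an automorphism permutes the planes and preserves conjugacy. As $\tau_S$ is canonically attached to $S$, the subgroup $\mathcal G$ is normal.

It remains to show that no nonempty reduced word in the $\tau_S$ is biregular. Apply the letters of such a word to $|H|$ one at a time. We claim that after applying $\tau_S$ we have $\mult_S\MM>n$. By (\ref{action}), it is enough to know that $\mult_S\MM<n$ just before $\tau_S$ is applied. This is clear for the first letter. For a later letter, the preceding one is $\tau_{\widetilde S}$ with $\widetilde S\ne S$, and $\mult_{\widetilde S}\MM>n$ by induction. Lemma \ref{norm} then gives $\mult_S\MM<n$. So the final system has base points, and the word is not biregular.

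Therefore $\mathcal G$ is the free product of $2k$ groups of order two, and $\mathcal G\cap\Aut(X)=1$.
\end{proof}

\begin{remark}\label{growth}
Let $k=2$, and apply $\tau_{S_1}$ and $\tau_{S_2}$ alternately to $|H|$. If $a>0$ is the number in (\ref{action}) at some step, then $\mu^*+\mu'^*\ge n^*+13a$. By the proof of Lemma \ref{norm}, the multiplicities along the four planes have sum at most $2n^*$. So the value of $a$ at the next step is at least $13a$. Hence the degrees of the iterates of $\tau_{S_1}\tau_{S_2}$ grow exponentially, and its first dynamical degree is at least $169$.
\end{remark}

\section{Tables}

\subsection{Surfaces of degree four and five}
Table \ref{tb:surfaces} lists the possible curves $\overline C$ in the proof of Proposition \ref{nosurface}. The last column is the upper bound (\ref{testsurface}). Case 1 is eliminated in that proof by a separate argument.

\begin{table}[ht]
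\caption{Hyperplane sections of a maximal center}\label{tb:surfaces}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
\textit{No.} & $d$ & $p_a$ & Span & $e$ & $c$ & Bound for $\Lambda^2$\\ \hline\hline
1 & 4 & 1 & $\PP^3$ & 1 & -- & -- \\ \hline
2 & 4 & 0 & $\PP^4$ & 2 & 10 & $(88-72\nu-18\nu^2)/5$\\ \hline
3 & 5 & 1 & $\PP^4$ & 2 & 10 & $(37-40\nu)/2$\\ \hline
4 & 5 & 0 & $\PP^4$ or $\PP^5$ & 3 & 17 & $(433-270\nu-189\nu^2)/17$\\ \hline
\end{tabular}
\end{center}
\end{table}

\subsection{Splitting of surfaces}
Table \ref{tb:splitting} contains the count used for assumption (iv) in Proposition \ref{existence}. The column ``Image'' bounds the dimension of the image of $I_4$ in $(\mathcal R/I_K)_4$. The column ``Squares'' bounds $h^0(K^\nu,\OO(2))$. Their difference bounds the number of conditions on $u$.

\begin{table}[ht]
\caption{Conditions for a surface to split}\label{tb:splitting}
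\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$K$ & $\dim(\mathcal R/I_K)_4$ & Image & Squares & Conditions & Parameters\\ \hline\hline
plane & 15 & $\ge9$ & 6 & $\ge3$ & 0\\ \hline
quadric & 25 & $\ge15$ & 9 & $\ge6$ & 3\\ \hline
cubic & 35 & $\ge17$ & 12 & $\ge5$ & $\le4$\\ \hline
quartic cone & 41 & $\ge23$ & $\le15$ & $\ge8$ & $\le4$\\ \hline
\end{tabular}
\end{center}
\end{table}

\end{document}
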